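\documentclass{amsart}
\usepackage{amssymb}

\newcounter{lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[lemma]{Lemma}
\newtheorem{Corollary}[lemma]{Corollary}
\newtheorem{Proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Notation}[lemma]{Notation}
\newtheorem{Remark}[lemma]{Remark}

\def\F{\mathbb F}
\def\Q{\mathbb Q}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\S{\mathcal S}
\def\D{\mathcal D}
\def\QQ{\mathcal Q}
\def\SL{\mathrm{SL}}
\def\ord{\mathrm{ord}}
\def\mod{\ \mathrm{mod}\ }
\def\JS#1#2{\left(\frac{#1}{#2}\right)}
\def\SM#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[The size of partition congruences]{Shimura lifts of the partition function and the size of its congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11P83; secondary 11F37, 11F33, 11G15}

\begin{abstract}
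In this paper, we prove that if $\ell$ is a large prime and the partition function satisfies $p(An+B)\equiv0\mod\ell$ for all $n$, then
$$A>\ell^{11/4-\epsilon}.$$
No assumption is made on the shape of $A$. The main step is to show that the Shimura lifts of $1/\eta$ of index up to $\ell^{2-\epsilon}$ do not vanish modulo $\ell$. We also show that $\gg\ell^{2/3}$ newforms of level $6$ occur in $\sum p((\ell n+1)/24)q^n$ modulo $\ell$.
\end{abstract}
\maketitle

\section{Introduction}

Let
$$
\eta(\tau)=q^{1/24}\prod_{n\ge1}(1-q^n),\qquad q=e^{2\pi i\tau},
$$
and let $p(n)$ be the partition function. We write
$$
\frac1{\eta(\tau)}=\sum_{N\equiv23\mod24}a(N)q^{N/24},\qquad a(N)=p\left(\frac{N+1}{24}\right).
$$
For $(r,6)=1$, $0<r<24$, and even $s\ge0$, put $\S_{r,s}=\eta^rM_s(\SL(2,\Z))$. Yang \cite{Yang} determined the image of this space under the Shimura correspondence. Namely, as Hecke modules,
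\begin{equation}\label{eq:Yang}
\S_{r,s}\simeq S^{\mathrm{new}}_{r+2s-1}\left(6,-\JS8r,-\JS{12}r\right)\otimes\JS{12}\cdot,
\end{equation}
where the two signs are the Atkin--Lehner eigenvalues at $2$ and $3$.

The interest of \eqref{eq:Yang} comes largely from congruences
\begin{equation}\label{eq:cong}
p(An+B)\equiv0\mod\ell\quad\text{for all }n\ge0,
\end{equation}
where $\ell$ is a prime and $0\le B<A$. Ramanujan found such congruences with $A=\ell$ for $\ell=5,7,11$. For $\ell\ge13$, the series
\begin{equation}\label{eq:fl}
f_\ell=\sum_na(\ell n)q^{n/24}\in\F_\ell[[q^{1/24}]]
\end{equation}
is the reduction of an element of $\S_{r,s}$ with $r\equiv-\ell\mod24$ and $s=(\ell-r-2)/2$ (see \cite[(2.6)]{ABR}). It is therefore governed by newforms of level $6$ and weight $\ell-3$. Following examples of Atkin \cite{Atkin}, Ono \cite{Ono} used the Shimura correspondence to prove that \eqref{eq:cong} has solutions for every $\ell\ge5$. Further families were found in \cite{AO,Yang2,AAT}.

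All these congruences have large moduli, and one would like to know how large $A$ has to be. Ahlgren and Boylan \cite{AB} proved that $A=\ell$ is impossible for $\ell\ge13$, and Radu \cite{Radu} proved that $\ell$ divides $A$. Ahlgren, Beckwith, and Raum \cite{ABR} showed that congruences with $A=\ell Q$, $Q$ prime, are scarce. We know of no published lower bound for $A/\ell$ that tends to infinity with $\ell$. Our first result provides one.

\begin{Theorem}\label{thm:1}
Let $\epsilon>0$. If the prime $\ell$ is sufficiently large in terms of $\epsilon$, then every congruence \eqref{eq:cong} has $A>\ell^{11/4-\epsilon}$.
\end{Theorem}

\begin{Corollary}\label{cor}
Let $\epsilon>0$ and let the prime $\ell$ be sufficiently large in terms of $\epsilon$. If $\ell\mid A$, $A\le\ell^{11/4-\epsilon}$, and $\JS{1-24B}\ell\ne1$, then $p(An+B)$ takes every value modulo $\ell$ infinitely often.
\end{Corollary}

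We deduce Theorem \ref{thm:1} from a statement about a single square class. Let $H(N)$ denote the Hurwitz class number of discriminant $-N$.

\begin{Theorem}\label{thm:2}
Let $\ell\ge5$ be a prime, and let $N$ and $C$ be positive integers with $N\equiv23\mod24$.
\begin{enumerate}
\item If $\JS{-N}\ell\ne1$, $N\le\ell^{2-\epsilon}$, and $\ell$ is sufficiently large in terms of $\epsilon>0$, then $\ell\nmid a(Nm^2)$ for some $m$ prime to $6\ell C$.
\item If $\JS{-N}\ell=1$ and $\ell>8H(N)+1$, then $\ell\nmid a(N\ell^2m^2)$ for some $m$ prime to $6\ell C$.
\end{enumerate}
\end{Theorem}

For $13\le\ell\le31$, the series $f_\ell$ involves a single newform, whose arithmetic was studied by Guo and Ono \cite{GO}. In general the space \eqref{eq:Yang} containing it has dimension $\ell/24+O(1)$. Fix a prime of $\overline\Q$ above $\ell$. We say that a newform \emph{occurs} in $f_\ell$ if its eigenvalues away from $6\ell$, twisted as in \eqref{eq:Yang} and reduced at this prime, form a system of eigenvalues on the Hecke module generated by $f_\ell$.

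\begin{Theorem}\label{thm:3}
There is an absolute constant $c>0$ such that, for all large primes $\ell$, at least $c\ell^{2/3}$ newforms of level $6$ and weight $\ell-3$ occur in $f_\ell$.
\end{Theorem}

\begin{Remark}
These results fall short of what we expect, namely that the least $A$ exceeds every fixed power of $\ell$ and that almost all newforms in the space occur. Our method cannot pass the exponent $3$ in Theorem \ref{thm:1} (see Remark \ref{rem:3}). The thresholds for $\ell$ in Theorems \ref{thm:1} and \ref{thm:2}(1) are ineffective because we use Siegel's theorem.
\end{Remark}

Our proofs use the Shimura lifts of $1/\eta$ itself. These are meromorphic forms $F_N$ of weight $4$ on $\Gamma_0(6)$ with only about $\sqrt N$ poles. They were studied by L\"obrich and Schwagenscheidt \cite{LS}, and they encode the formula of Bruinier and Ono \cite{BO} for $p(n)$. The closest earlier work is that of Choi \cite{Choi}, who proved Newman's conjecture for moduli prime to $6$ by reducing $F_{23}$ at supersingular points. Theorem \ref{thm:2}(2) and Theorem \ref{thm:3} extend his argument to all $N$ and to linear combinations. When $\ell$ does not split, the poles collide modulo $\ell$ and a different argument is needed. We show that one pole stays isolated, or in the ramified case meets only its conjugate. The count of collisions follows ideas of Gross and Zagier \cite{GZ} and Linnik's basic lemma (see \cite{ELMV}).

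Section \ref{sec:prelim} collects facts on Hecke operators, on congruences, and on $X_0(6)$. In Section \ref{sec:lifts}, we derive the properties of $F_N$ that we need, and in Section \ref{sec:red} we reduce these forms modulo $\ell$. The theorems are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hecke operators modulo $\ell$}

\begin{Notation}
Throughout, $\ell\ge5$ is a prime, $\chi=\JS{12}\cdot$, and $\Theta=q\,d/dq$. A bar denotes reduction modulo $\ell$, or modulo the fixed prime above it. Let $\D$ be the free abelian group on symbols $[N]$, where $N>0$ and $N\equiv23\mod24$. We extend $a$ linearly to $\D$. For a prime $p\ge5$, set
\begin{equation}\label{eq:T}
[N]|T_p=\chi(p)p^3[Np^2]+p\JS{-N}p[N]+\chi(p)[N/p^2],
\end{equation}
where the last term is omitted if $p^2\nmid N$. These operators commute. Let $\T$ be the ring generated by those with $p\ne\ell$. It preserves the span $\D_\delta$ of the $[N]$ with $\JS{-N}\ell=\delta$.
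\end{Notation}

On $\S_{r,s}$, with $k=(r-1)/2+s$, the operator $T_{p^2}$ sends the coefficients $c(n)$ to
\begin{equation}\label{eq:Tp2}
c(p^2n)+\chi(p)\JS{(-1)^kn}pp^{k-1}c(n)+p^{2k-1}c(n/p^2).
\end{equation}

\begin{Lemma}\label{lem:cheb}
There is a finite Galois extension $L/\Q$, unramified outside $6\ell$, with the following property. Let $x\in\D_\delta$ with $\delta\in\{0,-1\}$, and let $p\nmid6\ell$ be a prime. Then $a(x|T_p)$ modulo $\ell$ depends only on $x$ and the Frobenius class of $p$ in $L$. It equals $2a(x)$ if $p$ splits completely in $L$.
\end{Lemma}

\begin{proof}
Put $G_i=\eta\cdot(-24\Theta)^i(1/\eta)$. Then $G_0=1$ and $G_{i+1}=E_2G_i-24\Theta G_i$. Modulo $\ell$ we have $E_2\equiv E_{\ell+1}$ and $E_{\ell-1}\equiv1$, and $\Theta$ raises weights by $\ell+1$. Hence $1-G_{(\ell-1)/2}$ is congruent to a cusp form of level one and weight $(\ell^2-1)/2$. Dividing by $\eta$, we find that
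$$
\sum_N\left(1-\JS{-N}\ell\right)a(N)q^{N/24}
$$
is congruent to an integral element of $\S_{23,s}$ with $s=(\ell^2-1)/2-12$. Here $k$ is odd and $k\equiv-1\mod(\ell-1)$. So $\chi(p)p^3T_{p^2}$ acts on coefficients modulo $\ell$ by the rule \eqref{eq:T}.

By \eqref{eq:Yang}, the $T_{p^2}$ generate an order in a product of Hecke fields of newforms of level $6$. Thus the class of $T_{p^2}$ modulo $\ell$ is determined by its eigenvalues modulo a fixed power $\ell^w$. Let $L$ be generated by the $24\ell$th roots of unity and the fields cut out modulo $\ell^w$ by the $\ell$-adic Galois representations of these newforms. Since $1-\delta$ is prime to $\ell$, this field has the required property.
\end{proof}

\begin{Lemma}\label{lem:allT}
Suppose that $\JS{-N}\ell\ne1$ and that $\ell\mid a(Nm^2)$ for all $m$ prime to $6\ell C$. Then $\ell\mid a([N]|T)$ for all $T\in\T$.
\end{Lemma}

\begin{proof}
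We may take $T=T_{p_1}\cdots T_{p_j}$. By Lemma \ref{lem:cheb} and the Chebotarev density theorem, we may replace the $p_i$, one at a time, by primes not dividing $6\ell CN$. Then $[N]|T$ is an integral combination of symbols $[Nm^2]$ with $m$ prime to $6\ell C$.
\end{proof}

\subsection{Congruences and square classes}

\begin{Proposition}[Radu \cite{Radu}]\label{prop:Radu}
Assume \eqref{eq:cong} and put $N_0=24B-1$.
\begin{enumerate}
\item We have $\ell\mid A$ and $\JS{-N_0}\ell\ne1$.
\item If $(u,6A)=1$ and $N\equiv N_0u^2\mod24A$, then $\ell\mid a(N)$.
\end{enumerate}
\end{Proposition}

We recall the reason for (2), since we use it for arbitrary $A$. Let $g_j=\sum_{N\equiv j\mod24A}a(N)q^N$ and $M=576(24A)^2$. A matrix in $\Gamma_0(M)$ with upper left entry $u$ takes $g_j$ to $\pm g_{ju^2}$. Multiplication by $\eta(24\tau)$ and a large power of $\eta^{24}$ turns these series into cusp forms of integral weight on $\Gamma_1(M)$. The diamond operators preserve the lattice of such forms with integer coefficients \cite[\S12.3]{DI}, and hence divisibility by $\ell$.

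\begin{Lemma}\label{lem:Burgess}
Let $P$ be squarefree and prime to $6$, let $(d_0,6)=1$, and let a sign $e_p$ be given for each $p\mid P$. There is a positive integer $d\ll_\epsilon P^{1/4+\epsilon}$ with $d\equiv d_0\mod24$ and $\JS dp=e_p$ for all $p\mid P$.
\end{Lemma}

\begin{proof}
Take $0<d_0<24$. Sum $\prod_{p\mid P}(1+e_p\JS dp)$ over the $d=d_0+24j$ prime to $P$ with $0\le j<Z$. Expand the product, remove the coprimality condition by M\"obius inversion, and apply Burgess's bound for squarefree moduli \cite{Burgess}. For any integer $\nu\ge1$ and any $\kappa>0$, the sum is
$$
Z\phi(P)/P+O_{\nu,\kappa}\left(Z^{1-1/\nu}P^{(\nu+1)/(4\nu^2)+\kappa}\right).
$$
This is positive if $\nu$ is large, $\kappa$ is small, and $Z$ is a large multiple of $P^{1/4+\epsilon}$.
\end{proof}

\subsection{The curve $X_0(6)$}

The curve $X_0(6)$ has genus $0$ and no elliptic points. It has the coordinate
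$$
t=\frac{\eta(\tau)^5\eta(3\tau)}{\eta(2\tau)\eta(6\tau)^5}\in q^{-1}+\Z[[q]],
$$
and its cusps are $t=\infty,0,-8,-9$. Put $\Pi=t(t+8)(t+9)$. The open curve $Y_0(6)=Y_1(6)$ has the model $\operatorname{Spec}\Z[1/6,t,1/\Pi]$, which carries a universal elliptic curve $E_t$ with a point of order $6$. At a CM point, $t$ is $\ell$-integral and $\Pi$ is an $\ell$-unit.

The form $\Theta t$ has no zeros in the upper half-plane, a simple pole at $\infty$, and simple zeros at the other cusps. It follows that
\begin{equation}\label{eq:Hasse}
E_{\ell-1}=S(t)\,(\Theta t/\Pi)^{(\ell-1)/2},
\end{equation}
where $S\in\Z_{(\ell)}[t]$ has degree $\ell-1$ and leading coefficient $\pm1$. Since $E_{\ell-1}$ lifts the Hasse invariant, $\overline S$ has $\ell-1$ distinct roots, and they are the supersingular points \cite[\S12.4]{KM}.

\begin{Lemma}\label{lem:UV}
Let $V\in\Z_{(\ell)}[t]$ be monic with distinct roots, all of them CM points. Let $F$ be a meromorphic form of weight $4$ on $\Gamma_0(6)$ with integer Fourier coefficients. Assume that $F$ vanishes at the cusps, has at most double poles at the roots of $V$, and has no other poles. Then
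$$
F=\frac{U(t)}{\Pi V(t)^2}(\Theta t)^2,\qquad U\in\Z_{(\ell)}[t],\quad\deg U\le2\deg V,
$$
and $F\equiv0\mod\ell$ if and only if $\overline U=0$.
\end{Lemma}

\begin{proof}
The function $F\,\Pi V^2/(\Theta t)^2$ is regular outside $\infty$, where its pole has order at most $2\deg V$. So it is a polynomial $U(t)$. The remaining claims hold because $t$ and $\Pi V^2/(\Theta t)^2$ have $\ell$-integral $q$-expansions with leading coefficient $1$.
\end{proof}

\section{Shimura lifts of $1/\eta$}\label{sec:lifts}

\begin{Notation}
For $N>0$ with $N\equiv23\mod24$, let $\QQ_N$ be the set of positive definite integral forms $Q=[a,b,c]$, primitive or not, with $6\mid a$ and $b^2-4ac=-N$. Let $\tau_Q$ be the root of $Q(\tau,1)$ in the upper half-plane, and put $t_Q=t(\tau_Q)$. The group $\Gamma_0(6)$ acts on $\QQ_N$ and preserves $b$ modulo $12$. Each of the classes $b\equiv1,5,7,11$ contains $H(N)$ orbits \cite[\S I.1]{GKZ}. Define
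$$
F_N(\tau)=\frac1{4\pi^2}\sum_{Q\in\QQ_N}\frac{\chi(b)}{Q(\tau,1)^2},
$$
and define $F_x$ for $x\in\D$ by linearity.
\end{Notation}

The series converges absolutely away from the $\tau_Q$. It is a meromorphic form of weight $4$ on $\Gamma_0(6)$ that tends to $0$ at $\infty$. The Atkin--Lehner involution $W_2$ permutes $\QQ_N$, changing the sign of $b$ modulo $4$ and preserving $b$ modulo $3$, while $W_3$ does the opposite. Hence $F_N|W_2=F_N|W_3=-F_N$, and $F_N$ vanishes at all four cusps. Distinct forms in $\QQ_N$ have distinct roots, and $Q(\tau,1)^2\sim-N(\tau-\tau_Q)^2$ near $\tau_Q$. Thus $F_N$ has exactly $4H(N)$ poles on $X_0(6)$, and
\begin{equation}\label{eq:pole}
\frac{F_N}{(\Theta t)^2}\sim\frac{\chi(b)}{N(t-t_Q)^2}\qquad\text{as }t\to t_Q.
\end{equation}

The next result is a form of \cite[Proposition 1.7]{LS}. We include a proof covering all $N$.

\begin{Proposition}\label{prop:lift}
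Let $x\in\D$.
\begin{enumerate}
\item The coefficient of $q$ in $F_x$ is $a(x)$.
\item For primes $p\ge5$ we have $F_x|T_p=F_{x|T_p}$, where $T_p$ on the left is the usual operator in weight $4$.
\item For $p=2,3$ we have $F_x|U_p=pF_x$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We may take $x=[N]$. The form
$$
\Phi=\frac{E_2(\tau)-2E_2(2\tau)-3E_2(3\tau)+6E_2(6\tau)}{2\,\eta(\tau)^2\eta(2\tau)^2\eta(3\tau)^2\eta(6\tau)^2}=q^{-1}-10-\cdots
$$
has weight $-2$ and satisfies $\Phi|W_2=\Phi|W_3=-\Phi$. Put $\mathcal P=-\Theta\Phi-\Phi/(2\pi\operatorname{Im}\tau)$. By \cite[Theorem 1.1]{BO}, the sum of $\mathcal P(\tau_Q)$ over the orbits with $b\equiv1\mod12$ is $Na(N)$.

The differential $\Phi F_N\,d\tau$ is invariant under $W_2$ and $W_3$. If $c_1$ is the coefficient of $q$ in $F_N$, then its residue at each cusp is $c_1/2\pi i$. Its residue at $\tau_Q$ is
$$
-\frac{\chi(b)}{4\pi^2N}\left(\Phi'(\tau_Q)+\frac{i\,\Phi(\tau_Q)}{\operatorname{Im}\tau_Q}\right)=-\frac{\chi(b)\mathcal P(\tau_Q)}{2\pi iN}.
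$$
The four classes of $b$ contribute equally, so the residue theorem gives (1).

For (2), let $\gamma$ run over $\SM p001$ and $\SM1j0p$, $0\le j<p$. The middle coefficient of $Q\circ\gamma$ is congruent to $pb$ modulo $12$. Therefore
$$
F_N|T_p=\frac{\chi(p)p^3}{4\pi^2}\sum_{Q\in\QQ_{Np^2}}\frac{n(Q)\chi(b)}{Q(\tau,1)^2},
$$
where $n(Q)$ counts the lattices containing $\Z^2$ with index $p$ on which $Q$ is integral. If $p\nmid Q$, the only such lattice comes from the radical of $Q$ modulo $p$. If $p\mid Q$, they correspond to the zeros of $Q/p$ in $\mathbb P^1(\F_p)$. Thus
$$
n(Q)=1+\JS{-N}p\mathbf 1_{p\mid Q}+p\,\mathbf 1_{p^2\mid Q},
$$
and the three terms give the three terms of \eqref{eq:T}.

For (3), the trace of $F_N$ to $\Gamma_0(6/p)$ is $F_N+p^{-1}F_N|W_p|U_p=F_N-p^{-1}F_N|U_p$. In the series for this trace, a form of discriminant $-N$ with $(6/p)\mid a$ appears once for each of its two zeros in $\mathbb P^1(\F_p)$. The two values of $b$ are opposite modulo $2p$ and equal modulo $12/p$, so their signs $\chi(b)$ cancel. Hence the trace is $0$.
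\end{proof}

\begin{Corollary}\label{cor:coeff}
The forms $F_x$ have integer Fourier coefficients. If $\ell\mid a(x|T)$ for all $T\in\T$, then
$$
F_x\equiv\left(F_{x|T_\ell}\right)^\ell\mod\ell.
$$
\end{Corollary}

\begin{proof}
For $(n,6)=1$, the $n$th coefficient of $F_x$ is the first coefficient of $F_x|T_n$, and $T_n$ is an integral polynomial in the $T_p$ with $p\mid n$. With Proposition \ref{prop:lift}, this proves integrality. Under the stated hypothesis, it also shows that the $n$th coefficient is divisible by $\ell$ whenever $\ell\nmid n$. Then $F_x\equiv(F_x|U_\ell)^\ell$, and $U_\ell\equiv T_\ell\mod\ell$.
\end{proof}

In particular $F_N/(\Theta t)^2\in\Q(t)$, so the set of points $t_Q$ with $Q\in\QQ_N$ is stable under Galois conjugation.

\section{Reductions of the lifts}\label{sec:red}

\subsection{Split cases}

The following argument is that of Choi \cite[\S3]{Choi}, who treats $x=[23]$.

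\begin{Proposition}\label{prop:split}
Let $\mathcal N$ be a nonempty finite set of integers $N$ with $[N]\in\D_1$, and let $c_N$ be integers prime to $\ell$. Put $y=\sum_{N\in\mathcal N}c_N[\ell^2N]$. If $\ell\mid a(y|T)$ for all $T\in\T$, then
$$
\ell-1\le8\sum_{N\in\mathcal N}H(N).
$$
\end{Proposition}

\begin{proof}
Put $x=\sum c_N[N]$. Let $V$ be the monic polynomial whose roots are the poles of the $F_N$, $N\in\mathcal N$, and define $V_1$ likewise for the $F_{\ell^2N}$. Lemma \ref{lem:UV} gives numerators $U$ and $U_1$ for $F_x$ and $F_y$.

All roots of $V$ and $V_1$ have ordinary reduction, because $\ell$ splits in their CM fields. For the roots of $V$ the conductor is prime to $\ell$, so the curves are the canonical lifts of their reductions. Hence $\overline V$ has distinct roots. Let $N$ be the largest element of $\mathcal N$ and let $Q=[6,1,(N+1)/24]$. Since $Q$ is primitive, $t_Q$ is not a pole of the other forms in the sum $F_x$. By \eqref{eq:pole},
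$$
U(t_Q)=c_N\,\Pi(t_Q)V'(t_Q)^2/N,
$$
which is a unit. Therefore $\overline U\ne0$.

By \eqref{eq:T}, we have $y|T_\ell\equiv\chi(\ell)x\mod\ell$. So Corollary \ref{cor:coeff} gives $F_y\equiv\chi(\ell)F_x^\ell$. Using \eqref{eq:Hasse} and $E_{\ell-1}\equiv1$, we can write this as
$$
\overline U_1\,\overline S^{\,4}\,\overline V^{\,2\ell}=\chi(\ell)\,\overline U^{\,\ell}\,\overline V_1^{\,2}\,\Pi^{\ell-1}\qquad\text{in }\F_\ell[t].
$$
The $\ell-1$ roots of $\overline S$ are supersingular, so none is a root of $\overline V_1\Pi$. They are therefore all roots of $\overline U$, and $\ell-1\le2\deg V\le8\sum H(N)$.
\end{proof}

\subsection{Inert and ramified cases}

\begin{Notation}
In this subsection we assume that $\JS{-N}\ell\ne1$ and $\ell^2\nmid N$. Let $R$ be the ring of Witt vectors of $\overline\F_\ell$, put $R'=R[\sqrt{-N}]$, and normalize the valuation by $\ord\,\ell=1$. Let $Z$ be the set of the $4H(N)$ poles of $F_N$.

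The points of $Z$ are defined over a ring class field of $\Q(\sqrt{-N})$ of conductor prime to $\ell$, so $Z\subset R'$. For $z\in Z$, the curve $E_z$ over $R'$ has an endomorphism $v_z$ of square $-N$ that acts on the tangent space by $\sqrt{-N}$. Its reduction $E_{\overline z}$ is supersingular. We call $z$ \emph{crowded} if $E_{\overline z}$ has an endomorphism $v'\ne\pm\overline v_z$ with $v'^2=-N$.
\end{Notation}

The order $\Z_\ell[\sqrt{-N}]$ is maximal. So the pair $(E_{\overline z},\overline v_z)$ has only one lift with the prescribed action on the tangent space (\cite{Gross}, \cite[Proposition 2.7]{GZ}). In other words,
\begin{equation}\label{eq:unique}
z\text{ is determined by }(\overline z,\overline v_z).
\end{equation}

\begin{Lemma}\label{lem:isolated}
If some $z\in Z$ is not crowded, then $F_N\not\equiv0\mod\ell$.
\end{Lemma}

\begin{proof}
Let $V=\prod_{w\in Z}(t-w)$. We claim that
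\begin{equation}\label{eq:Vprime}
2\,\ord\,V'(z)=\ord\,N.
\end{equation}
Suppose that $w\in Z$ satisfies $w\ne z$ and $\overline w=\overline z$. Then $\overline v_w=-\overline v_z$, by \eqref{eq:unique} and the hypothesis, and so there is at most one such $w$. Both endomorphisms act on the tangent space by the reduction of $\sqrt{-N}$, which forces $\ell\mid N$. This proves \eqref{eq:Vprime} in the inert case.

In the ramified case, write $z=\alpha+\beta\sqrt{-N}$ with $\alpha,\beta\in R$. If $\ell\mid\beta$, then $E_z$ becomes a constant curve over $R'/\ell R'\simeq\overline\F_\ell[X]/(X^2)$. By rigidity, its endomorphisms are then constant and act on the tangent space through $\overline\F_\ell$. This is false for $v_z$, so $\beta$ is a unit. The conjugate $w=\alpha-\beta\sqrt{-N}$ lies in $Z$ and satisfies $\ord(z-w)=1/2$. This proves \eqref{eq:Vprime}.

Let $U$ be the numerator of $F_N$ in Lemma \ref{lem:UV}. By \eqref{eq:pole} and \eqref{eq:Vprime}, the value $U(z)=\pm\Pi(z)V'(z)^2/N$ is a unit. Hence $\overline U\ne0$.
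\end{proof}

\begin{Lemma}\label{lem:crowded}
For every $\kappa>0$, the number of crowded points is $O_\kappa(N^{1+\kappa}/\ell)$.
\end{Lemma}

\begin{proof}
Consider triples $(E,v,v')$, where $E$ is a supersingular curve over $\overline\F_\ell$ and $v'\ne\pm v$ are endomorphisms of square $-N$. An elliptic curve has $12$ cyclic subgroups of order $6$. So, by \eqref{eq:unique}, it suffices to bound the number of isomorphism classes of triples.

Let $u$ be the reduced trace of $vv'$. It is an integer with $|u|<2N$. The order with basis $1,v,v',vv'$ has reduced discriminant $4N^2-u^2$ and lies in a maximal order of reduced discriminant $\ell$. Therefore
\begin{equation}\label{eq:u}
u\equiv\pm2N\mod\ell.
\end{equation}
Let $g(u)$ be the largest integer whose square divides both $N$ and $u$. We first show that there are $O_\kappa(N^\kappa g(u))$ triples with a given $u$.

Fix one of them, say $(E,v,v')$. All supersingular curves are isogenous. By the Skolem--Noether theorem, any other triple with the same $u$ is therefore related to $(E,v,v')$ by a quasi-isogeny respecting both endomorphisms. It is determined by the parity of the $\ell$-adic valuation of the degree and, for each $p\ne\ell$, by a homothety class of lattices in the rational $p$-adic Tate module of $E$. These lattices are stable under $v$ and $v'$. The stable classes form a subtree $Y_p$ of the Bruhat--Tits tree.

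If $Y_p$ contains a path of length $d$, then $v$ and $v'$ lie in an Eichler order of level $p^d$. Thus the diameter of $Y_p$ is at most $\ord_p(4N^2-u^2)$. Choose a longest path in $Y_p$, and let $j$ be the greatest distance from a vertex of $Y_p$ to this path. Then
$$
\#Y_p\le\left(1+\ord_p(4N^2-u^2)\right)p^j.
$$
Since the path is longest, some vertex on it is the origin of three disjoint paths of length $j$ in $Y_p$. So $v$ and $v'$ preserve three lines in $(\Z/p^j\Z)^2$ that are distinct modulo $p$, and hence are scalars modulo $p^j$. They have trace $0$. For odd $p$ they therefore vanish modulo $p^j$, which gives $p^j\mid g(u)$. For $p=2$ we get $j\le1$, because $N$ is odd. Taking the product over $p$ and using the divisor bound, we obtain the stated estimate for a given $u$.

It remains to sum over $u$. If $g^2\mid N$, then $\ell\nmid g$. If also $g^2\mid u$, then \eqref{eq:u} shows that one of $2N\pm u$ is a positive multiple of $\ell g^2$ less than $4N$. Hence
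$$
\sum_ug(u)\le\sum_{g^2\mid N}g\cdot\frac{8N}{\ell g^2}\ll\frac{N\log N}\ell.
$$
This proves the lemma.
\end{proof}

\begin{Proposition}\label{prop:nonsplit}
Let $\epsilon>0$. If $\ell$ is sufficiently large in terms of $\epsilon$, $N\le\ell^{2-\epsilon}$, and $\JS{-N}\ell\ne1$, then $F_N\not\equiv0\mod\ell$.
\end{Proposition}

\begin{proof}
Note that $\ell^2\nmid N$. Siegel's theorem and the class number formula for orders give $H(N)\gg_\kappa N^{1/2-\kappa}$. By Lemma \ref{lem:crowded}, the proportion of crowded points in $Z$ is $O_\kappa(N^{1/2+2\kappa}/\ell)$. With $\kappa=\epsilon/16$ this is $O_\epsilon(\ell^{-\epsilon/4})$, so Lemma \ref{lem:isolated} applies once $\ell$ is large.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Suppose that (1) fails. By Lemma \ref{lem:allT} and Corollary \ref{cor:coeff}, we have $F_N\equiv(F_{[N]|T_\ell})^\ell$. Since $\ell^2\nmid N$, formula \eqref{eq:T} gives $[N]|T_\ell\equiv0\mod\ell$. So $F_N\equiv0$, contrary to Proposition \ref{prop:nonsplit}.

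Suppose that (2) fails. Lemma \ref{lem:allT}, applied to $\ell^2N$, shows that $y=[\ell^2N]$ satisfies the hypothesis of Proposition \ref{prop:split}. Hence $\ell-1\le8H(N)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Assume \eqref{eq:cong} and put $N_0=24B-1$. We may assume that $\ell^3\nmid A$. By Proposition \ref{prop:Radu}(1), we can then write $A=2^i3^j\ell^eA'$ with $e\in\{1,2\}$ and $(A',6\ell)=1$. Put
$$
K=\gcd(N_0,A'),\qquad\ell^h=\gcd(N_0,\ell^e),
$$
and let $P$ be the product of the primes dividing $A'/K$. Thus $KP\le A'$.

We look for a small integer $M$ to which Proposition \ref{prop:Radu}(2) applies. By the Chinese remainder theorem and Hensel's lemma, the following conditions suffice.
\begin{enumerate}
\item[(i)] $M\equiv23\mod24$.
\item[(ii)] $K\mid M$, and $\JS{M/K}p=\JS{N_0/K}p$ for all $p\mid P$.
\item[(iii)] $\ell^h\mid M$, and $\JS{M/\ell^h}\ell=\JS{N_0/\ell^h}\ell$ if $h<e$.
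\end{enumerate}
All the symbols on the right are nonzero. We take
$$
M=\begin{cases}\ell^hKd,&\text{if }h<e,\\ \ell^2Kd,&\text{if }h=e,\end{cases}
$$
and in the second case we also require that $\JS{-Kd}\ell=1$. In both cases, the conditions prescribe a unit class for $d$ modulo $24$ and the symbols $\JS dp$ for $p\mid\ell P$. Fix a small $\kappa>0$. By Lemma \ref{lem:Burgess}, we can meet the conditions with
\begin{equation}\label{eq:Kd}
Kd\ll_\kappa K(\ell P)^{1/4+\kappa}\le A'\ell^{1/4+\kappa}.
\end{equation}
Proposition \ref{prop:Radu}(2) now shows that $\ell\mid a(Mm^2)$ for all $m$ prime to $6A$.

If $h<e$, then $\JS{-M}\ell\ne1$, by (iii) and Proposition \ref{prop:Radu}(1). So Theorem \ref{thm:2}(1) gives $\ell^hKd>\ell^{2-\kappa}$ for large $\ell$. If $h=e$, then Theorem \ref{thm:2}(2) gives $8H(Kd)\ge\ell-1$. Since $H(N)\le N^{1/2+o(1)}$, this implies $Kd\gg_\kappa\ell^{2-\kappa}$. In either case $\ell^{e-1}Kd\gg_\kappa\ell^{2-\kappa}$, and \eqref{eq:Kd} yields
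$$
A\ge\ell^eA'\gg_\kappa\ell^{11/4-2\kappa}.
$$
The theorem follows on taking $\kappa<\epsilon/2$.
\end{proof}

\begin{Remark}\label{rem:3}
The loss of $1/4$ in the exponent comes only from Lemma \ref{lem:Burgess}. Under the Riemann hypothesis for real Dirichlet characters, that lemma holds with $d\ll_\epsilon P^\epsilon$. The same proof then gives $A>\ell^{3-\epsilon}$.
\end{Remark}

\begin{proof}[Proof of Corollary \ref{cor}]
We use the usual passage from one nonzero value to all values (cf.\ \cite{BO2,Choi}). Let $p_0\ll\log A$ be the least prime not dividing $6A$. Choose a subprogression of modulus $Ap_0^2$ on which $p_0$ exactly divides $24n-1$. Applying Theorem \ref{thm:1} to it, with $\epsilon/2$ in place of $\epsilon$, we find $N>0$ such that
$$
N\equiv24B-1\mod24A,\qquad p_0\,\|\,N,\qquad\ell\nmid a(N).
$$
Let $L$ be as in Lemma \ref{lem:cheb}. The prime $p_0$ ramifies in $\Q(\sqrt{-N})$ but not in $L(e^{2\pi i/24A})$. So there is a prime $p\nmid N$ that is inert in the first field and splits completely in the second. Put $b_j=a(Np^{2j})$. Lemma \ref{lem:cheb} and \eqref{eq:T} give
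$$
b_1-b_0\equiv2b_0,\qquad b_{j+1}+b_{j-1}\equiv2b_j\quad(j\ge1)
$$
modulo $\ell$. Thus $b_j\equiv(2j+1)b_0$, and this takes every value infinitely often. Since $Np^{2j}\equiv N\mod24A$, each $b_j$ is a value of the partition function on the given progression.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
In the space containing $f_\ell$ we have $k=(\ell-3)/2$. Euler's criterion and quadratic reciprocity give
$$
\JS{(-1)^kn}pp^{k-1}\equiv\JS{-\ell n}pp^{-2}\mod\ell
$$
for $p\nmid6\ell$. So, by \eqref{eq:Tp2}, the operator $\chi(p)p^3T_{p^2}$ acts on the coefficients in \eqref{eq:fl} by the rule \eqref{eq:T} with $N=\ell n$. Hence the Hecke module $\mathcal M$ generated by $f_\ell$ consists of the series
$$
\sum_na([\ell n]|T)q^{n/24},\qquad T\in\T.
$$

We have $\sum_{N\le Y}H(N)\ll Y^{3/2}$. So there is an absolute constant $c_0>0$ such that $8\sum_{N\le Y}H(N)<\ell-1$ for $Y=c_0\ell^{2/3}$. By the P\'olya--Vinogradov inequality, there are $\gg Y$ integers $N\le Y$ with $[N]\in\D_1$ when $\ell$ is large. By Proposition \ref{prop:split}, the coefficients of $q^{\ell N/24}$ for these $N$ are linearly independent functionals on $\mathcal M$. Therefore $\dim\mathcal M\gg\ell^{2/3}$.

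By \eqref{eq:Yang}, the dimension of a generalized eigenspace in the reduction of $\S_{r,s}$ equals the number of newforms reducing to its system of eigenvalues. So at least $\dim\mathcal M$ newforms occur in $f_\ell$.
\end{proof}

\end{document}
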